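\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\ed}{{\mathrm d}}
\newcommand{\tx}{{\tilde X}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{\bf Exponentially Accurate and Exact Jet Schemes for Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An It\^o stochastic differential equation (SDE) on a manifold $M$ can be specified by a field of maps $\gamma_x:\R^d\to M$. Armstrong and Brigo proved that the scheme $X_{t+\delta t}=\gamma_{X_t}(\delta W_t)$ has mean square error $O(\delta t)$. We study how far the error can be reduced by the choice of $\gamma$, which may not depend on $\delta t$. We show that every smooth elliptic SDE, after adding at most one driving Brownian motion, has a smooth representative with error $O(e^{-c/\delta t})$ in total variation, locally uniformly. On compact manifolds, and under uniform bounds on $\R^n$, this gives the same rate in mean square after coupling. For Brownian motion on any compact Riemannian manifold we find, with finitely many more drivers, a representative with no error at all: $\gamma_x(W_t)$ is distributed according to the heat kernel for every $x$ and $t$. We characterize the elliptic SDEs on compact manifolds that have an exact scheme, and the SDEs of constant rank that have an exponentially accurate one. In general neither the exponential rate nor the number of drivers used to attain it can be improved.
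\end{abstract}

AMS classification codes: 58A20, 58J35, 58J65, 60H10, 60H35, 65C30

\section{Introduction}

Gangolli \cite{gangolli}, following McKean, constructed diffusions on a manifold by feeding Brownian increments into the exponential map. Armstrong and Brigo \cite{ab} developed this idea into a definition of It\^o SDEs. One attaches to each point a map $\gamma_x:\R^d\to M$ with $\gamma_x(0)=x$ and iterates
\begin{equation}\label{scheme}
X_{t+\delta t}=\gamma_{X_t}(W_{t+\delta t}-W_t).
\end{equation}
Their main theorem \cite[Theorem 1]{ab} concerns $M=\R^n$. If the first two derivatives of $\gamma_x$ at $0$ are Lipschitz in $x$ and the third derivatives are bounded, then
\begin{equation}\label{abRate}
\sup_{t\le T}\E|X_t-\tx_t|^2\le C\,\delta t ,
\end{equation}
where $\tx$ solves the SDE determined by the $2$-jets of the $\gamma_x$. Many fields $\gamma$ determine the same SDE. We will find out how much accuracy can be gained by choosing well among them.

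The closest earlier work is that of Armstrong and King \cite{ak}. They prove strong order $\frac12$ and weak order $1$ for a larger class of jet schemes, and observe that their scheme is exact when the SDE is diffeomorphic to Euclidean Brownian motion. For the geodesic scheme see also \cite{zs}. Higher orders have been reached by methods that use the time step explicitly. These include frozen flow integrators on manifolds \cite{bbh}, combinations of schemes on random grids \cite{alfonsi,rey}, and convolutions of truncated heat parametrices \cite{ludewig}. Davie \cite{davie1,davie2} showed that for nondegenerate equations one can pass the strong order $\frac12$ by coupling the noise of the scheme to that of the solution, and our pathwise estimates are meant in his sense. Outside the exactly solvable cases, each of these methods has an error bound that is a fixed power of $\delta t$.

If $\gamma$ could depend on $\delta t$, an exact scheme would exist for trivial reasons, since every probability measure on $M$ is an image of a Gaussian measure. In \eqref{scheme}, however, one map has to serve for all step sizes. We will see that it can do so, because the size of the Brownian increment carries information about the time step.

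In Section \ref{sec:exp} we first check that, with the same Brownian motion for the scheme and the solution, no regular choice of $\gamma$ improves \eqref{abRate} except in degenerate cases. We then state Theorem \ref{th:exp}. For a smooth elliptic SDE with $d>\dim M$, a suitable $\gamma$ and a suitable coupling replace the right hand side of \eqref{abRate} by $Ce^{-c/\delta t}$ at the grid times. No analyticity is assumed. The proof is in Appendix \ref{app:proof}.

In Section \ref{sec:exact} we remove the error altogether. Theorem \ref{th:exact} gives a necessary and sufficient condition for an elliptic SDE on a compact manifold to have an exact jet scheme. Every reversible SDE satisfies it.

In Section \ref{sec:obs} we show that the hypotheses are needed. A non-real eigenvalue limits the rate to an exponential one. When $d=\dim M$ there is an obstruction involving the scalar curvature. For singular SDEs of constant rank, Theorem \ref{th:rank} says exactly when the exponential rate can be reached.

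The proofs combine Hadamard's parametrix construction (see \cite{bgp}), Kannai's passage from the wave equation to the heat equation \cite{kannai,ludewig}, and Moser's method for transporting volume forms \cite{moser}.

\section{Jet schemes that converge faster than any power}\label{sec:exp}

\subsection{Fields of maps}

Let $M$ be a connected smooth manifold of dimension $n\ge1$ without boundary. We consider an SDE with smooth coefficients, written in Stratonovich form as
\begin{equation}\label{sde}
\ed\tx_t=b_0(\tx_t)\,\ed t+\sum_{\alpha=1}^d b_\alpha(\tx_t)\circ\ed\tilde W^\alpha_t,\qquad \tx_0=x_0 .
\end{equation}
Its generator is $\cL=b_0+\frac12\sum_{\alpha=1}^d b_\alpha^2$. We write $P_t$ for its transition operators, with functions set to zero after explosion. \emph{Adding a driver} means increasing $d$ by one and taking the new $b_\alpha$ to be zero. This does not change the solution.

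Define $b(x):\R^d\to T_xM$ by $b(x)u=\sum_{\alpha=1}^d u^\alpha b_\alpha(x)$. The SDE is \emph{elliptic} if every $b(x)$ is onto. Then $g=(bb^T)^{-1}$ is a Riemannian metric, $b(x)$ maps $(\ker b(x))^\perp$ isometrically onto $T_xM$, and
\[
\cL=\tfrac12\Delta_g+V
\]
for a vector field $V$. The symbols $\exp$, $\dist$ and $\vol$ refer to $g$. We call an elliptic SDE \emph{uniform} if $M$ is compact, or if $M=\R^n$, the coefficients are bounded with all their derivatives, and $bb^T$ is uniformly positive definite.

\begin{definition}
A \emph{field of maps} is a Borel map $(x,u)\mapsto\gamma_x(u)$ from $M\times\R^d$ to $M$ with $\gamma_x(0)=x$. It \emph{represents} \eqref{sde} if it is smooth near $M\times\{0\}$ and
\[
D\gamma_x(0)=b(x),\qquad \tfrac12\Delta_u(f\circ\gamma_x)(0)=\cL f(x)\quad\text{for all smooth }f .
\]
We put $Q_tf(x)=\E f(\gamma_x(W_t))$ and define the \emph{one-step error}
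\[
\varepsilon_\gamma(x,t)=\sup_{|f|\le1}|Q_tf(x)-P_tf(x)| ,
\]
where $f$ ranges over Borel functions. The field is \emph{exact} if $\varepsilon_\gamma(x,t)=0$ for all $x\in M$ and $t>0$.
\end{definition}

The representatives of an SDE have strongly equivalent $2$-jets in the terminology of \cite{ab}. Given a partition $0=t_0<\dots<t_N=T$ of mesh $\delta t$, the \emph{jet scheme} is
\[
X_0=x_0,\qquad X_{t_{k+1}}=\gamma_{X_{t_k}}(W_{t_{k+1}}-W_{t_k}).
\]
Constants $C,c>0$ may change from line to line.

\subsection{Using the same Brownian motion}

The following version of the classical order barrier \cite{clark} shows that an improvement of \eqref{abRate} has to allow $\tilde W\neq W$.

\begin{proposition}\label{prop:same}
Let $M=\R^n$ and let the coefficients of \eqref{sde} be bounded with all their derivatives. Let $\gamma$ be a representative with bounded second and third derivatives in $u$. Take $\tilde W=W$ and equal steps. Unless $b_0$ and all $[b_\alpha,b_\beta]$, $1\le\alpha,\beta\le d$, vanish at $x_0$,
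\[
\liminf_{\delta t\to0}\ \frac1{\delta t}\max_k\E|X_{t_k}-\tx_{t_k}|^2>0 .
\]
\end{proposition}

\begin{proof}
Let $m=\max_k\|X_{t_k}-\tx_{t_k}\|_{L^2}$ and
\[
I_k^{\alpha\beta}=\int_{t_k}^{t_{k+1}}(W^\alpha_s-W^\alpha_{t_k})\,\ed W_s^\beta,\qquad
D_k^{\alpha\beta}=\partial_\alpha\partial_\beta\gamma_{X_{t_k}}(0)-(b_\alpha\cdot\nabla)b_\beta(\tx_{t_k}).
\]
Expand a step of $X$ by Taylor's formula and a step of $\tx$ by It\^o's formula. Their difference is the difference of two Euler increments, plus $\sum_{\alpha,\beta} D_k^{\alpha\beta}I_k^{\alpha\beta}$, plus a term of size $O(\delta t^{3/2})$ in $L^2$. The coefficients are Lipschitz, and the $I_k^{\alpha\beta}$ are conditionally centred and orthogonal with variance $\delta t^2/2$. Summing over $k<j$ therefore gives
\[
\Big(\frac{\delta t^2}{2}\sum_{k<j}\E|D_k|^2\Big)^{1/2}\le Cm+Ct_j\sqrt{\delta t}.
\]
Up to sign, $D_0^{\alpha\beta}-D_0^{\beta\alpha}$ is $[b_\alpha,b_\beta](x_0)$, and $\sum_\alpha D_0^{\alpha\alpha}=2b_0(x_0)$. So $D_0\ne0$. Both processes are within $C\sqrt{t_k}$ of $x_0$ in $L^2$. Hence $\E|D_k|^2\ge\frac12|D_0|^2$ for $t_k\le t_*$, where $t_*>0$ does not depend on $\delta t$. For $t_j\le t_*$ the left side is then at least $\frac12|D_0|\sqrt{t_j\,\delta t}$. Take $t_j$ close to a sufficiently small fixed time.
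\end{proof}

\subsection{Trading the time step for a Brownian motion}

\begin{example}\label{ex:drift}
Consider $\ed\tx_t=\ed t+\ed\tilde W_t$ on $\R$ and add one driver. Since $\E\cos W^2_t=e^{-t/2}$,
\[
P_tf(x)=\E\big[f(x+W^1_t)e^{W^1_t-t/2}\big]=\E\big[f(x+W^1_t)\rho(W_t)\big],
\]
where $\rho(u)=e^{u^1}\cos u^2$ and superscripts denote components. The weight $\rho$ does not contain $t$. It is positive on the unit disc and, being harmonic, has mean $1$ on each circle about the origin. By moving points along these circles we can find a map $\Psi=(\Psi^1,\Psi^2)$ of the disc that takes $\ed u$ to $\rho\,\ed u$. As $\Psi$ preserves $|u|$, it multiplies the density of $W_t$ by $\rho$ for every $t$ at once. So a field equal to $x+\Psi^1(u)$ on the disc has one-step error $O(e^{-c/t})$.
\end{example}

Our first theorem says that every elliptic SDE behaves like this example.

\begin{theorem}\label{th:exp}{\bf Exponential convergence of jet schemes.}
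Let \eqref{sde} be elliptic with $d>n$. It has a smooth representative $\gamma$ such that, for each compact $K\subseteq M$, there are $C,c>0$ with
\begin{equation}\label{expEst}
\varepsilon_\gamma(x,t)\le C\,t\,e^{-c/t}\qquad(x\in K,\ t>0).
\end{equation}
If the SDE is uniform, \eqref{expEst} holds with $K=M$. In that case, for every $x_0$ and every partition of $[0,T]$, the Brownian motions $W$ and $\tilde W$ can be realised on one probability space so that
\begin{gather}
\Pb\big(X_{t_k}\ne\tx_{t_k}\text{ for some }k\big)\le C\,T\,e^{-c/\delta t},\label{pathTV}\\
\E\max_k\dist(X_{t_k},\tx_{t_k})^p\le C_{p,T}\,e^{-c/(2\delta t)}\qquad(1\le p<\infty).\label{pathLp}
\end{gather}
Without uniformity, \eqref{pathTV} holds up to the first grid time at which the scheme is outside $K$.
\end{theorem}

Ellipticity implies $d\ge n$, so at most one driver has to be added. For a uniform SDE on $\R^n$, our $\gamma_x(u)-x$ is bounded with all its derivatives. Thus $\gamma$ satisfies the hypotheses of \cite{ab}, and \eqref{abRate} continues to hold when $\tilde W=W$.

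The theorem is proved in Appendix \ref{app:proof}. There, and in the next two sections, we use a classical uniqueness property of the Laplace transform.

\begin{lemma}\label{lem:laplace}
Let $\phi$ be a Borel function on $\R^d$ with $|\phi(u)|\le Ce^{C|u|}$. If $\E\phi(W_t)=O(e^{-R^2/2t})$ as $t\to0$, then the mean of $\phi$ over the sphere $|u|=r$ is zero for almost every $r\le R$.
\end{lemma}

\begin{proof}
Let $\psi(s)$ be $s^{d/2-1}$ times the mean of $\phi$ over $|u|=\sqrt{2s}$. Then $\int_0^\infty e^{-s/t}\psi(s)\,\ed s$ is a constant multiple of $t^{d/2}\E\phi(W_t)$. The part of this integral with $s>R^2/2$ is $O(e^{-R^2/2t})$. Hence the entire function of exponential type
\[
G(\lambda)=\int_0^{R^2/2}e^{\lambda(R^2/2-s)}\psi(s)\,\ed s
\]
is bounded on the positive real axis. It is also bounded for $\re\lambda\le0$. By the Phragm\'en--Lindel\"of theorem in the two remaining quadrants it is bounded, and so constant. It tends to $0$ as $\lambda\to-\infty$. Thus $G=0$, and $\psi=0$ almost everywhere on $[0,R^2/2]$.
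\end{proof}

\section{Exact jet schemes on compact manifolds}\label{sec:exact}

In this section $M$ is compact and \eqref{sde} is elliptic. For smooth $f$, let $U_rf$ solve the wave equation
\[
\partial_r^2U_rf=2\cL U_rf,\qquad U_0f=f,\qquad \partial_rU_rf|_{r=0}=0 .
\]
By the energy estimates, each $C^j$ norm of $U_rf$ grows at most exponentially in $|r|$. The transmutation formula (\cite{kannai}, \cite[Section 2]{ludewig}) states that for $z>0$
\begin{equation}\label{kannai}
P_zf=\frac1{\sqrt{2\pi z}}\int_\R e^{-r^2/2z}\,U_rf\,\ed r .
\end{equation}
The right side is holomorphic on $\re z>0$ with values in $C^\infty(M)$, and we use it to define $P_z$ there.

\begin{theorem}\label{th:exact}{\bf Exact jet schemes.}
For an elliptic SDE on a compact manifold the following are equivalent.
\begin{enumerate}
\item[(a)] There is an exact field of maps with some finite number of drivers.
\item[(b)] For $q=2$ or for $q=\infty$ there are $C,\kappa\ge0$ such that
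\[
\|P_zf\|_{L^q}\le C\Big(\frac{|z|}{\re z}\Big)^{\kappa}\|f\|_{L^q}\qquad(f\in C^\infty(M),\ \re z>0).
\]
\item[(c)] For each finite $k\ge1$, after adding finitely many drivers, the SDE has an exact representative of class $C^k$.
\end{enumerate}
These conditions hold if the SDE is reversible, that is, if $\cL=\frac12\Delta_g+\nabla h$ for a smooth function $h$. In particular they hold for Brownian motion on every compact Riemannian manifold.
\end{theorem}

For an exact field the jet scheme has the same law as $(\tx_{t_k})_k$ on every partition. The right sides of \eqref{pathTV} and \eqref{pathLp} can then be replaced by zero.

\begin{proof}
A reversible $\cL$ is self-adjoint and nonpositive on $L^2(e^{2h}\vol)$, so (b) holds with $q=2$ and $\kappa=0$. Clearly (c) implies (a). If $\gamma$ is exact with $d$ drivers, analytic continuation of $P_tf(x)=Q_tf(x)$ gives
\begin{equation}\label{sector}
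|P_zf(x)|=\Big|\int_{\R^d}\frac{e^{-|u|^2/2z}}{(2\pi z)^{d/2}}f(\gamma_x(u))\,\ed u\Big|
\le\Big(\frac{|z|}{\re z}\Big)^{d/2}\|f\|_\infty .
\end{equation}
So (a) implies (b). We now assume (b) and prove (c).

For a dimension $d$ to be chosen, let $S_rf$ be the mean of $U_{u^1}f$ over the sphere $|u|=r$ in $\R^d$. (This is the solution of the Euler--Poisson--Darboux equation.) By \eqref{kannai},
\begin{equation}\label{mixture}
P_tf=\E\,U_{W^1_t}f=\E\,S_{|W_t|}f .
\end{equation}
It is therefore enough to find a field for which the mean of $f\circ\gamma_x$ over $|u|=r$ is $S_rf(x)$ for all smooth $f$ and all $x$ and $r$.

\medskip\noindent\emph{Step 1: small spheres.}
Add a driver if necessary. Let $\gamma$ be the field of Theorem \ref{th:exp}, with $d_0$ drivers, and fix the constant $c$ in \eqref{expEst}. Let $d=md_0$ and write $u=(u_{(1)},\dots,u_{(m)})$ with $u_{(j)}\in\R^{d_0}$. Let $\gamma^{(m)}_x(u)$ be the result of $m$ steps of the scheme from $x$ with increments $u_{(j)}/\sqrt m$. This is a smooth field. Its derivative at $0$ is $u\mapsto b(x)\sum_ju_{(j)}/\sqrt m$. We precompose it with a fixed orthogonal map of $\R^d$ so that the derivative becomes $u\mapsto b(x)u_{(1)}$.

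The transition operator of $\gamma^{(m)}$ at time $t$ is $(Q_{t/m})^m$. Telescoping and \eqref{expEst} give
\[
\varepsilon_{\gamma^{(m)}}(x,t)\le C\,t\,e^{-cm/t}.
\]
Apply Lemma \ref{lem:laplace} to $\phi(u)=f(\gamma_x^{(m)}(u))-U_{u^1}f(x)$. It shows that $\gamma^{(m)}$ has the required spherical means for all
\[
r\le R:=\sqrt{2cm}.
\]
Notice that $\tau_0:=(R/2)^2/d=c/(2d_0)$ does not depend on $m$.

\medskip\noindent\emph{Step 2: positivity on large spheres.}
We claim that if $m$ is large, then for $r\ge R/2$ the operator $S_r$ has a strictly positive kernel $s_r(x,y)$ with respect to $\vol$, which is $C^k$ in $(r,x,y)$.

The heat kernel $p_t(x,y)$ is smooth and positive, and each of its $C^j(M\times M)$ norms grows at most like a power of $1/t$ as $t\to0$. For $\re z>0$ put $\epsilon=\frac14\min(1,\re z)$. By analytic continuation $P_z=P_\epsilon P_{z-2\epsilon}P_\epsilon$. So $P_z$ has the smooth kernel
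\[
p_z(x,y)=\int_Mp_\epsilon(x,x')\,\big[P_{z-2\epsilon}\,p_\epsilon(\cdot,y)\big](x')\,\ed\!\vol(x'),
\]
which is holomorphic in $z$ because locally $\epsilon$ may be held fixed. By (b) and H\"older's inequality,
\[
\|p_z\|_{C^k(M\times M)}\le C\min(1,\re z)^{-C}\,(|z|/\re z)^\kappa .
\]
By Cauchy's estimates on a disc of radius $\frac12\re z$, each derivative in $z$ costs a further factor $C/\re z$.

Now let $z=\tau/(1+i\omega)$ with $\tau\ge\tau_0$ and $\omega\in\R$. Then
\[
\re z=|\partial_\omega z|=\frac{\tau}{1+\omega^2},\qquad \frac{|z|}{\re z}=\sqrt{1+\omega^2},\qquad|\partial_\tau z|\le1 .
\]
Hence the derivatives of $p_{\tau/(1+i\omega)}(x,y)$ of order at most $k$ in $(\tau,x,y)$, and its first derivative in $\omega$, are bounded by
\begin{equation}\label{polyBound}
C(1+\omega^2)^\beta .
\end{equation}
Here $C$ and $\beta$ depend only on $k$, $\tau_0$ and the SDE. In particular they do not depend on $\tau$ or $m$.

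Put $\nu=d/2$. Writing \eqref{mixture} in polar coordinates and continuing analytically gives
\[
\frac1{\Gamma(\nu)}\int_0^\infty e^{-\lambda s}s^{\nu-1}S_{\sqrt{2s}}f\,\ed s=\lambda^{-\nu}P_{1/\lambda}f\qquad(\re\lambda>0).
\]
Let $\nu>2\beta+2$, let $r\ge R/2$ and put $\tau=r^2/d\ge\tau_0$. By \eqref{polyBound} the right side is integrable on the line $\lambda=(1+i\omega)/\tau$. Inverting the Laplace transform along this line, at the point $s=\nu\tau=r^2/2$, we obtain
\[
S_rf=\int_\R w_\nu(\omega)\,P_{\tau/(1+i\omega)}f\,\ed\omega,\qquad
w_\nu(\omega)=\frac{\Gamma(\nu)\nu^{1-\nu}e^\nu}{2\pi}\,\frac{e^{i\nu\omega}}{(1+i\omega)^{\nu}} .
\]
So $S_r$ has the kernel $s_r=\int w_\nu\,p_{\tau/(1+i\omega)}\,\ed\omega$. It is real because $S_r$ is, and it is jointly $C^k$ by \eqref{polyBound}.

As in the Post--Widder inversion formula \cite{widder}, the weight concentrates when $\nu$ is large. Taking $f=1$ shows that $\int w_\nu=1$, and Stirling's formula gives $|w_\nu|\le C\sqrt\nu\,(1+\omega^2)^{-\nu/2}$. Using the bound on the derivative in $\omega$,
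\[
|s_r(x,y)-p_\tau(x,y)|\le C\sqrt\nu\int_\R|\omega|(1+\omega^2)^{\beta-\nu/2}\,\ed\omega=\frac{C\sqrt\nu}{\nu/2-\beta-1}.
\]
This tends to zero as $m\to\infty$, uniformly in $x$, $y$ and $r\ge R/2$. By the Chapman--Kolmogorov equation, $p_\tau\ge\min p_{\tau_0}>0$ for all $\tau\ge\tau_0$. The claim follows, and we fix such an $m$.

\medskip\noindent\emph{Step 3: extension to all spheres.}
Choose a smooth $\ell:[0,\infty)\to[0,R]$ that is nondecreasing and satisfies $\ell(r)=r$ for $r\le3R/4$. For $x\in M$, $r\ge R/2$ and $\theta\in[0,1]$ consider the positive probability densities
\[
\mu_\theta=(1-\theta)\,s_{\ell(r)}(x,\cdot)+\theta\,s_r(x,\cdot).
\]
Following \cite{moser}, put $Y_\theta=\mu_\theta^{-1}\nabla\Delta_g^{-1}(\mu_0-\mu_1)$. Then $\partial_\theta\mu_\theta+\dv(\mu_\theta Y_\theta)=0$. So the time one flow $\Phi_{x,r}$ of $Y_\theta$ takes $\mu_0\vol$ to $\mu_1\vol$. It is the identity when $r\le3R/4$. By elliptic regularity $\nabla\Delta_g^{-1}$ is bounded in every $C^j$ norm on functions of mean zero. Hence $Y$ and $\Phi$ are $C^k$ in all their variables. Define
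\[
\gamma^*_x(u)=\begin{cases}
\gamma_x^{(m)}(u),&|u|<3R/4,\\[2pt]
\Phi_{x,|u|}\big(\gamma^{(m)}_x(\ell(|u|)\,u/|u|)\big),&|u|>R/2 .
\end{cases}
\]
The two formulas agree where both apply, so $\gamma^*$ is $C^k$. By Step 1 and the choice of $\Phi$, the mean of $f\circ\gamma_x^*$ over $|u|=r$ is $S_rf(x)$ for every $r$. Thus $\gamma^*$ is exact. It is smooth near $M\times\{0\}$ and has the correct first derivative there. Differentiating $Q_tf=P_tf$ at $t=0$ shows that it represents the SDE.
\end{proof}

\section{Obstructions to fast convergence}\label{sec:obs}

\subsection{The spectrum}

\begin{proposition}\label{prop:spectrum}
Suppose that $P_tf=e^{\lambda t}f$ for all $t>0$, where $f$ is bounded, $f(x)\ne0$ and $\lambda\notin\R$. Then no field of maps, with any finite number of drivers, satisfies $\varepsilon_\gamma(x,t)=O(e^{-c/t})$ as $t\to0$ for every $c>0$.
\end{proposition}

\begin{proof}
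Suppose that $\gamma$ does. We have $\E\cosh(\sqrt{2\lambda}\,W^1_t)=e^{\lambda t}$. By Lemma \ref{lem:laplace}, almost all spherical means of $f(\gamma_x(u))-f(x)\cosh(\sqrt{2\lambda}\,u^1)$ vanish. So $Q_tf(x)=e^{\lambda t}f(x)$ for all $t$. As in \eqref{sector}, $e^{\lambda z}$ is then bounded on every ray in $\re z>0$. This is false for non-real $\lambda$.
\end{proof}

This applies to Example \ref{ex:drift}, on the line or on the circle, with $f(x)=e^{ix}$ and $\lambda=i-\frac12$. So the rate in Theorem \ref{th:exp} is optimal apart from the value of $c$, and the conditions of Theorem \ref{th:exact} can fail.

\subsection{The number of drivers}

The remaining obstructions apply even to smooth test functions. We say that $\gamma$ has \emph{infinite weak order at $x$} if $Q_tf(x)-P_tf(x)=O(t^j)$ as $t\to0$ for every $j$ and every $f\in C_c^\infty(M)$.

\begin{proposition}\label{prop:drivers}
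Let \eqref{sde} be elliptic with $d=n$. If a representative has infinite weak order at $x$, then
\[
\tfrac16\,\mathrm{Scal}_g(x)=\dv V(x)+|V(x)|^2 .
\]
\end{proposition}

\begin{proof}
Use normal coordinates $y$ at $x$ in the frame $b_1(x),\dots,b_n(x)$. Then $\gamma_x$ has a smooth local inverse $h(y)=y+O(|y|^2)$. Up to exponentially small errors, the laws of $\gamma_x(W_t)$ and of the solution started at $x$ are carried by a small ball, with Lebesgue densities
\[
\frac{e^{-|h(y)|^2/2t}}{(2\pi t)^{n/2}}\,|\det Dh(y)|
\quad\text{and}\quad
\frac{e^{-|y|^2/2t}}{(2\pi t)^{n/2}}\,J(y)\big(a_0(x,y)+ta_1(x,y)+O(t^2)\big).
\]
Here $J$ is the density of $\vol$, and the $a_k$ are the heat coefficients, which are recalled in Appendix \ref{app:proof}. We have $J(0)=a_0(x,x)=1$ and, by the standard formula \cite{gilkey},
\[
a_1(x,x)=\tfrac1{12}\mathrm{Scal}_g-\tfrac12\dv V-\tfrac12|V|^2 .
\]

Substitute $y=\sqrt t\,\zeta$ and expand in $\sqrt t$. Each density becomes the standard normal density times $1+\sqrt t\,\pi_1(\zeta)+t\,\pi_2(\zeta)$, with polynomials $\pi_1,\pi_2$, plus a remainder whose integral against any polynomial is $O(t^{3/2})$. Test with monomials in $y$ multiplied by a cutoff. Infinite weak order shows that the two polynomials $\pi_2$ have the same Gaussian moments, so they are equal. For the first density $\pi_2(0)=0$, and for the second $\pi_2(0)=a_1(x,x)$.
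\end{proof}

Thus the extra driver is needed in Example \ref{ex:drift}, and for Riemannian Brownian motion wherever the scalar curvature is not zero.

\subsection{Singular SDEs}

\begin{theorem}\label{th:rank}{\bf SDEs of constant rank.}
Suppose that $b(x)$ has constant rank $l\ge1$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some smooth field of maps, with finitely many drivers, has infinite weak order at every point.
\item[(b)] At every $x$, the vectors $b_0(x)$ and $[b_\alpha,b_\beta](x)$, $1\le\alpha,\beta\le d$, lie in the image of $b(x)$.
\item[(c)] After adding at most one driver, the SDE has a smooth representative that satisfies \eqref{expEst} on every compact set.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (c) implies (a). That (b) implies (c) is shown at the end of Appendix \ref{app:proof}. Assume (a). Let $f\in C_c^\infty(M)$ satisfy $f(x)=0$ and $b_\alpha f(x)=0$ for $1\le\alpha\le d$. We must show that $b_0f$ and all $[b_\alpha,b_\beta]f$ vanish at $x$.

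Let $B_{\alpha\beta}=b_\alpha b_\beta f(x)$, with symmetric part $B^s$ and antisymmetric part $B^a$. Start the solution at $x$. By two applications of It\^o's formula and Brownian scaling, all moments of $f(\tx_t)/t$ converge as $t\to0$ to those of
\[
Z=\cL f(x)+\sum_{\alpha,\beta}B_{\alpha\beta}\int_0^1\tilde W^\alpha\,\ed\tilde W^\beta .
\]
In particular $Q_t(f^2)(x)=O(t^2)$, so $f\circ\gamma_x$ has zero gradient at $0$. Let $H$ be its Hessian there. The moments of $f(\gamma_x(W_t))/t$ converge to those of $Z'=\frac12H(W_1,W_1)$. Applying (a) to the powers of $f$, we see that $Z$ and $Z'$ have the same moments.

Both $Z-\E Z$ and $Z'-\E Z'$ lie in the second Wiener chaos. Such a variable has the form $\sum_i\lambda_i(\xi_i^2-1)$, where the $\xi_i$ are independent standard normal variables and the $\lambda_i$ are the eigenvalues of its kernel. Its cumulant of order $j\ge2$ is $2^{j-1}(j-1)!\sum_i\lambda_i^j$. These cumulants determine the meromorphic function $\sum_i\lambda_i^2/(1-\lambda_i\zeta)$, and hence the nonzero $\lambda_i$ with their multiplicities.

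For $Z'$ there are finitely many of these. The kernel of $Z$ on $L^2([0,1];\R^d)$ is $\frac12(B^s+\operatorname{sgn}(t-s)B^a)$. The scalar kernel $\operatorname{sgn}(t-s)$ defines an injective operator, so the rank is infinite unless $B^a=0$. Thus $[b_\alpha,b_\beta]f(x)=0$, and
\[
Z=b_0f(x)+\tfrac12B^s(\tilde W_1,\tilde W_1).
\]
The matrices $B^s$ and $H$ have the same nonzero eigenvalues, and so the same trace. Now $\E Z=\E Z'$ gives $b_0f(x)=0$.
\end{proof}

\section{Conclusions and further work}

The $2$-jet of $\gamma$ determines the limit of the scheme \eqref{scheme}. We have shown that for elliptic SDEs the rest of $\gamma$ can be chosen to make the convergence exponentially fast, and that for reversible SDEs on compact manifolds it can be chosen to make the scheme exact.

These are existence theorems, and we make no claim about the cost of evaluating $\gamma$. The exact fields of Theorem \ref{th:exact} are smooth near $u=0$ and have any prescribed finite regularity elsewhere. We do not know whether they can be made $C^\infty$ everywhere, or how few drivers they require. We also do not know whether condition (b) of that theorem forces reversibility.

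\appendix

\section{Proof of exponential convergence}\label{app:proof}

As in Example \ref{ex:drift}, we first find a weight that does not depend on $t$ and then turn it into a map.

\subsection{A weight that does not depend on time}

\begin{proposition}\label{prop:weight}
Consider a uniform elliptic SDE on $\R^n$ with $d>n$. There are $r_0,c,C>0$ and a smooth function $\rho\ge\frac12$ on $\R^n\times\{|u|<r_0\}$, bounded with all its derivatives, with the following properties. We have $\rho(x,0)=1$, the mean of $\rho(x,\cdot)$ over each sphere $|u|=r<r_0$ is $1$, and
\begin{equation}\label{weight}
\Big|P_tf(x)-\E\big[f(\exp_x(b(x)W_t))\,\rho(x,W_t)\,;\,|W_t|<r_0\big]\Big|\le Ce^{-c/t}
\end{equation}
for all $x$, all $t\le1$ and all Borel $f$ with $|f|\le1$.

The coefficients may depend on a Euclidean parameter, provided that all joint derivatives are bounded and the ellipticity is uniform. Then $\rho$ is jointly smooth in the parameter, and the constants do not depend on it.
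\end{proposition}

\begin{proof}
Each step below preserves smooth dependence on a parameter, so we omit it from the notation. Choose $\iota>0$, smaller than the injectivity radius, so that $\exp_x^{-1}y$ is smooth with bounded derivatives on $D=\{(x,y):\dist(x,y)<\iota\}$. Put
\[
\sigma=\tfrac12\dist(x,y)^2,\qquad \mu=\tfrac12(d-n)>0,\qquad s_0=\iota^2/8 .
\]
Spatial differential operators act on $y$. The adjoint of $\cL$ with respect to $\vol$ is $\cL^*=\frac12\Delta_g-V-\dv V$.

For functions on $D\times(0,1]$ we write $q\approx q'$ if $q-q'$ and each of its derivatives in $(y,t)$ are uniformly $O(e^{-c/t})$ for every $c<s_0$. This relation is preserved by $\partial_t-\cL^*$ and by multiplication by powers of $t$. Fix a smooth $\chi:\R\to[0,1]$ with $\chi(s)=1$ for $s\le s_0$ and $\chi(s)=0$ for $s\ge2s_0$.

\medskip\noindent\emph{Step 1: a formal solution.}
Since $|\nabla\sigma|^2=2\sigma$, for any smooth $B(x,y,t)$ we have
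\begin{equation}\label{conj}
(\partial_t-\cL^*)\big(t^{-n/2}e^{-\sigma/t}B\big)=t^{-n/2-1}e^{-\sigma/t}\,(t\partial_t+\cT-t\cL^*)B .
\end{equation}
Here $\cT=\langle\nabla\sigma,\nabla\,\cdot\,\rangle+\kappa$, and $\kappa=\frac12(\Delta_g\sigma-n)-V\sigma$ vanishes on the diagonal. With $y_\theta=\exp_x(\theta\exp_x^{-1}y)$, the heat coefficients are
\begin{align*}
a_0(x,y)&=\exp\Big(-\int_0^1\kappa(x,y_\theta)\,\frac{\ed\theta}\theta\Big),\\
a_k(x,y)&=a_0(x,y)\int_0^1\theta^{k-1}\,\frac{\cL^*a_{k-1}}{a_0}(x,y_\theta)\,\ed\theta .
\end{align*}
They are smooth on $D$ with bounded derivatives. They satisfy $\cT a_0=0$ and $(k+\cT)a_k=\cL^*a_{k-1}$.

For a function $A(\tau)$ put
\[
\langle A\rangle=t^{-\mu}\int_0^\infty e^{-\tau/t}\tau^{\mu-1}A(\tau)\,\ed\tau,\qquad
IA(\tau)=\tau\int_0^1\theta^{\mu-1}A(\theta\tau)\,\ed\theta .
\]
Rescaling $\tau$ gives $t\partial_t\langle A\rangle=\langle\tau\partial_\tau A\rangle$, and integration by parts gives $t\langle A\rangle=\langle IA\rangle$. The operator $I$ takes $\tau^k/\Gamma(\mu+k)$ to $\tau^{k+1}/\Gamma(\mu+k+1)$.

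By Borel's lemma there is a smooth $A^0(x,y,\tau)$ on $D\times\R$, bounded with all its derivatives and zero for $|\tau|\ge1$, whose Taylor series at $\tau=0$ is $\sum_ka_k\tau^k/\Gamma(\mu+k)$. Then
\[
H=\tau\partial_\tau A^0+\cT A^0-I\cL^*A^0
\]
vanishes to infinite order at $\tau=0$. By \eqref{conj}, $q^0=t^{-n/2}e^{-\sigma/t}\langle A^0\rangle$ satisfies
\begin{equation}\label{residual}
(\partial_t-\cL^*)q^0=t^{-d/2-1}\int_0^\infty e^{-(\sigma+\tau)/t}\,\tau^{\mu-1}H(x,y,\tau)\,\ed\tau .
\end{equation}

\medskip\noindent\emph{Step 2: removing the residual.}
Near the diagonal \eqref{residual} need not be exponentially small. We correct it using the wave equation. Let $\cF$ be the space of smooth functions $F(x,y,s)$ on $\R^n\times\R^n\times(-\infty,3s_0]$ that are bounded with all their derivatives and vanish for $s\le\sigma(x,y)$. Put
\[
\hat F=\int_0^\infty e^{-s/t}\chi(s)F(x,y,s)\,\ed s .
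\]
We need two facts.
\begin{enumerate}
\item[(i)] For $F\in\cF$ and $\beta\in\R$ there is $G\in\cF$ with $t^\beta\hat F\approx\hat G$.
\item[(ii)] For $E\in\cF$ there is $F\in\cF$ with $(\partial_t-\cL^*)(t^{-1/2}\hat F)\approx t^{-1/2}\hat E$.
\end{enumerate}

For (i) with $\beta>0$, take $G(s)=\Gamma(\beta)^{-1}\int_0^\infty v^{\beta-1}F(s-v)\,\ed v$. Indeed $t^\beta\hat F$ is the Laplace transform of the same convolution applied to $\chi F$. That convolution equals $\chi G$ for $s\le s_0$, and it and its derivatives grow at most polynomially. For $\beta=-1$ take $G=\partial_sF$. Composing these two cases gives every $\beta$.

For (ii), substitute $s=r^2/2$. All derivatives of an element of $\cF$ vanish to infinite order at $s=0$, uniformly. So $F\mapsto rF(r^2/2)1_{r>0}$ is a bijection from $\cF$ onto the space of smooth functions of $(x,y,r)$, $r\le\sqrt{6s_0}$, that are bounded with all their derivatives and vanish for $r\le\dist(x,y)$. Solve
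\[
(\tfrac12\partial_r^2-\cL^*)w=rE(r^2/2)1_{r>0},\qquad w=0\ \text{ for }r\le0 .
\]
The source is supported in a ball of fixed radius about $x$. So the energy estimates and the Sobolev embedding show that $w$ is smooth in all variables with bounded derivatives. This equation has propagation speed $1$, so $w$ vanishes for $r\le\dist(x,y)$. Hence $w=rF(r^2/2)1_{r>0}$ for some $F\in\cF$, and
\[
t^{-1/2}\hat F=\int_0^\infty t^{-1/2}e^{-r^2/2t}\,\chi(r^2/2)\,w\,\ed r .
\]
The Gaussian factor is annihilated by $\partial_t-\frac12\partial_r^2$. Two integrations by parts now give (ii), since the terms containing derivatives of $\chi$ have $r^2/2\ge s_0$.

Let $E_0=(s-\sigma)^{\mu-1}H(x,y,s-\sigma)$ for $s>\sigma$, and $E_0=0$ otherwise. It belongs to $\cF$, because $H$ is flat at $\tau=0$ and $3s_0<\iota^2/2$. By \eqref{residual}, $(\partial_t-\cL^*)q^0\approx t^{-d/2-1}\hat E_0$. Applying (i), then (ii), then (i) again, we find $F\in\cF$ with
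\[
(\partial_t-\cL^*)(q^0+t^{-d/2}\hat F)\approx0 .
\]
For $\tau\ge0$ and $\sigma+\tau\le3s_0$ put
\[
A(x,y,\tau)=A^0(x,y,\tau)+\tau^{1-\mu}F(x,y,\sigma+\tau).
\]
The second term is flat at $\tau=0$. So $A$ is smooth with bounded derivatives, and $A(x,x,0)=1/\Gamma(\mu)$. Define
\[
q_t(x,y)=(2\pi)^{-n/2}\,t^{-d/2}\int_0^\infty e^{-(\sigma+\tau)/t}\chi(\sigma+\tau)\,\tau^{\mu-1}A(x,y,\tau)\,\ed\tau .
\]
This is smooth and vanishes for $\sigma\ge2s_0$. Since $q\approx(2\pi)^{-n/2}(q^0+t^{-d/2}\hat F)$, we have $(\partial_t-\cL^*)q\approx0$.

\medskip\noindent\emph{Step 3: a Gaussian integral.}
Write $u=u'+v$ with $v\in\ker b(x)$ and $u'\perp\ker b(x)$. If $y=\exp_x(b(x)u)$ and $|u|<\iota$, then $\sigma=\frac12|u'|^2$ and $\ed\!\vol(y)=J(x,u')\,\ed u'$, where $J$ is smooth and $J(x,0)=1$. The kernel of $b(x)$ has dimension $2\mu$, so
\[
\int\phi(\tfrac12|v|^2)\,\ed v=\frac{(2\pi)^\mu}{\Gamma(\mu)}\int_0^\infty\tau^{\mu-1}\phi(\tau)\,\ed\tau .
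\]
Therefore
\begin{equation}\label{gaussRep}
\int q_t(x,y)f(y)\,\ed\!\vol(y)=\E\big[f(\exp_x(b(x)W_t))\,\rho(x,W_t)\,\chi(\tfrac12|W_t|^2)\big],
\end{equation}
where
\[
\rho(x,u)=\Gamma(\mu)\,J(x,u')\,A\big(x,\exp_x(b(x)u),\tfrac12|v|^2\big).
\]
This function is smooth with bounded derivatives, and $\rho(x,0)=1$.

\medskip\noindent\emph{Step 4: comparison with the diffusion.}
Let $f\in C_c^\infty(\R^n)$ with $|f|\le1$, and let $t\le1$. By the backward equation, for $0<s<t$,
\[
\frac{\ed}{\ed s}\int q_s\,P_{t-s}f\,\ed\!\vol=\int\big((\partial_s-\cL^*)q_s\big)\,P_{t-s}f\,\ed\!\vol=O(e^{-c/s}).
\]
By \eqref{gaussRep}, the integral on the left tends to $P_tf(x)$ as $s\to0$. So $P_tf(x)$ differs from \eqref{gaussRep} by at most $Ce^{-c/t}$. Both expressions are integrals of $f$ against finite measures, so this extends to Borel $f$. Since $\rho$ is bounded, the Gaussian tail estimate gives \eqref{weight} for every small $r_0$, with constants depending on $r_0$.

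Finally take $f=1$ in \eqref{weight} and apply Lemma \ref{lem:laplace} to $(\rho(x,\cdot)-1)1_{|u|<r_0}$. The spherical means of $\rho(x,\cdot)$ equal $1$ up to a radius that does not depend on $x$. Decrease $r_0$ so that it is below this radius and $\rho\ge\frac12$.
\end{proof}

\subsection{From weights to maps}

We need Moser's theorem on all the spheres at once, with smoothness at their common centre.

\begin{lemma}\label{lem:moser}
Let $d\ge2$. Let $\rho$ be a smooth positive function on an open ball about $0$ in $\R^d$, with mean $1$ on every sphere about $0$. There is a diffeomorphism $\Psi$ of the ball such that
\[
|\Psi(u)|=|u|,\qquad D\Psi(0)=\mathrm{Id},\qquad \Psi_*(\ed u)=\rho\,\ed u .
\]
It depends smoothly on any parameters on which $\rho$ depends smoothly. If $\rho$ is bounded away from zero and has bounded derivatives, then $\Psi$ has bounded derivatives.
\end{lemma}

\begin{proof}
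Put $\phi=\rho-1$. For $O\in SO(d)$ choose, in a bounded Borel way, a skew matrix $\Lambda_O$ with $e^{\Lambda_O}=O$. Using the Haar probability measure, define
\[
\xi(u)=\int_{SO(d)}\int_0^1\phi(e^{\theta\Lambda_O}u)\,\Lambda_Ou\ \ed\theta\,\ed O .
\]
This vector field is smooth and tangent to the spheres. It is $O(|u|^2)$, because $\phi(0)=0$. Skew matrices have trace zero, so the divergence of the integrand is $\partial_\theta[\phi(e^{\theta\Lambda_O}u)]$. Hence
\[
\dv\xi(u)=\int_{SO(d)}\big(\phi(Ou)-\phi(u)\big)\,\ed O=-\phi(u).
\]
Let $\rho_\theta=1+\theta\phi$, so that $\partial_\theta\rho_\theta+\dv\xi=0$. The flow of $\xi/\rho_\theta$ preserves spheres, so it exists for $0\le\theta\le1$. It takes $\ed u$ to $\rho_\theta\,\ed u$. Let $\Psi$ be its time one map. The statements about parameters and derivatives follow from the formula for $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exp}]
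Near any point of $M$, in a chart, the SDE coincides with a uniform SDE on $\R^n$. To obtain one, compose the coefficients with a smooth map of $\R^n$ into a small ball that is the identity near the point and constant outside a compact set. For starting points in a smaller neighbourhood, the probability of leaving the region of agreement before time $t$ is at most $Ce^{-c/t}$. So Proposition \ref{prop:weight} gives an open cover of $M$, and weights $\rho_i$ with radii $r_i$, for which \eqref{weight} holds for the original SDE on the $i$-th set of the cover.

Take a locally finite partition of unity $\psi_i$ subordinate to this cover. Choose a smooth function $r(x)>0$ with $r(x)\le r_i$ on the support of $\psi_i$, and put $\rho=\sum_i\psi_i\rho_i$ on $\{|u|<r(x)\}$. This is smooth and positive and has spherical means $1$. It satisfies \eqref{weight}, with $r(x)$ in place of $r_0$, uniformly on compact sets. For a uniform SDE on $\R^n$ we omit this patching and use Proposition \ref{prop:weight} directly, with $r(x)=r_0$.

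Let $\Psi_x$ be the map given by Lemma \ref{lem:moser} for $\rho(x,\cdot)$. Let $\eta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. Define
\[
\gamma_x(u)=\exp_x\Big(\eta\big(|u|/r(x)\big)\,b(x)\Psi_x(u)\Big)
\]
for $|u|<r(x)$, and $\gamma_x(u)=x$ otherwise. This is a smooth field with $D\gamma_x(0)=b(x)$. The density of $W_t$ depends only on $|u|$, so
\[
\E\big[f(\gamma_x(W_t))\,;\,|W_t|<\tfrac{r(x)}2\big]
=\E\big[f(\exp_x(b(x)W_t))\,\rho(x,W_t)\,;\,|W_t|<\tfrac{r(x)}2\big].
\]
Together with \eqref{weight} and the Gaussian tail estimate, this gives $\varepsilon_\gamma(x,t)\le Ce^{-c/t}$ for $t\le1$. The bound is uniform on compact sets, and on all of $M$ for a uniform SDE. Decreasing $c$, and using $\varepsilon_\gamma\le2$ for $t\ge1$, we obtain \eqref{expEst}. In particular $Q_tf(x)$ and $P_tf(x)$ have the same derivative at $t=0$ for $f\in C_c^\infty(M)$, so $\gamma$ represents the SDE.

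Now construct the two chains $(X_{t_k})$ and $(\tx_{t_k})$ together. As long as they are at the same point, use a maximal coupling of their next steps. Once they differ, let them move independently. By \eqref{expEst}, the probability that they separate at a step taken from $K$ is at most
\[
\sum_kC(t_{k+1}-t_k)e^{-c/\delta t}=CTe^{-c/\delta t}.
\]
Sample $W$ and $\tilde W$ from their conditional laws given the respective chains. This proves \eqref{pathTV} and its local version.

If $M$ is compact, \eqref{pathLp} follows at once. For a uniform SDE on $\R^n$, the function $\gamma_x(u)-x$ is bounded with all its derivatives. So a step of length $h$ has conditional mean $O(h)$ and conditional $p$-th moment $O(h^{p/2})$. By Burkholder's inequality, the moments of $\max_k|X_{t_k}-x_0|$ are bounded independently of the partition, and the same is true for $\tx$. Now \eqref{pathLp} follows from \eqref{pathTV} by the Cauchy--Schwarz inequality.
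\end{proof}

\begin{proof}[Proof that (b) implies (c) in Theorem \ref{th:rank}]
Add a driver if $d=l$. By Frobenius' theorem the image of $b$ is tangent to a foliation, and $b_0$ is tangent to it too. The SDE restricts to an elliptic SDE on each leaf. Let $\exp$ denote the exponential map of the resulting metrics on the leaves. It is smooth near the zero section of the image of $b$.

In a foliated chart $\R^l\times\R^{n-l}$ we have an elliptic SDE in the first variable, with the second as a parameter. Apply Proposition \ref{prop:weight} with this parameter and with $l$ in place of $n$. The patching of the weights, the definition of $\gamma$ and the proof of \eqref{expEst} are then exactly as above.
\end{proof}

\end{document}
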